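\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\def\A{\mathbf A}\def\G{\mathbf G}\def\H{\mathbf H}\def\I{\mathbf I}\def\W{\mathbf W}
\def\a{\mathbf a}\def\r{\mathbf r}\def\v{\mathbf v}\def\w{\mathbf w}
\def\x{\mathbf x}\def\y{\mathbf y}\def\z{\mathbf z}\def\one{\mathbf 1}
\def\ta{\tilde{\mathbf a}}\def\tb{\tilde{\mathbf b}}\def\tc{\tilde{\mathbf c}}
\def\tA{\tilde{\mathbf A}}\def\tB{\tilde{\mathbf B}}\def\tC{\tilde{\mathbf C}}
\def\Qc{\mathcal Q}\def\Qs{{\mathcal Q^\star}}\def\Sc{\mathcal S}\def\Uc{\mathcal U}
\def\Jc{\mathcal J}\def\Rc{\mathcal R}\def\Bc{\mathcal B}
\def\xs{\mathbf x^\star}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Cumulative Coherence Conditions for Exact Sparse Recovery\\
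with Partial Support Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the noiseless recovery of a $k$-sparse vector by a decoder that is
given a support estimate made of $g$ good and $b$ wrong atoms. Herzet, Soussen,
Idier and Gribonval proved that Orthogonal Matching Pursuit (OMP), Orthogonal
Least Squares (OLS) and $\ell_p$-relaxation succeed when the coherence satisfies
$\mu<1/(2k-g+b-1)$. We show that OMP and OLS succeed as soon as, for each atom,
the sum of its $k+b$ largest correlations plus $1-1/(k-g)$ times the sum of its
$k-g$ largest correlations is less than one. Every sufficient condition that
bounds a nonnegative linear combination of values of the cumulative coherence
$\mu_1$ implies this one. We deduce the exact threshold on $\mu_1(m)$ for every
order $m$, the coherence bound being the case $m=1$. Without support
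information, Tropp's condition $\mu_1(k)+\mu_1(k-1)<1$ is relaxed to
$\mu_1(k)<k/(2k-1)$. For $\ell_p$-relaxation, we show that $\mu_1(2k-g+b-1)<1$
is the weakest guarantee that upper bounds on $\mu_1$ can provide. Finally, we
determine the exact restricted isometry thresholds of informed OMP and OLS for
normalized dictionaries and all $k,g,b$.
\end{abstract}

\section{Introduction}

Let $\y=\A\xs$, where the columns (atoms) of the real dictionary $\A$ have unit
norm and $\xs$ has $k$ nonzero entries. In many applications, an estimate $\Qc$
of the support of $\xs$ is available before decoding \cite{VL}. It contains $g$
atoms of the true support and $b$ wrong ones. A decoder can use it by solving
\begin{align}
\min_\x\|\x_{\bar\Qc}\|_p\quad\text{subject to }\A\x=\y \tag{$P_{p,\Qc}$}
\end{align}
for some $p\in[0,1]$, or by starting OMP or OLS from $\Qc$. The two greedy
procedures so obtained are called OMP$_\Qc$ and OLS$_\Qc$.

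Herzet, Soussen, Idier and Gribonval \cite[Ths.~3 and 5]{HSIG} proved that all
these decoders recover $\xs$ when the mutual coherence of $\A$ satisfies
\begin{align}
\mu<\frac1{2k-g+b-1}, \label{eq:mu}
\end{align}
and that the constant cannot be increased. However, a single pair of correlated
atoms is enough to violate \eqref{eq:mu}. In the non-informed setup, Tropp
\cite{Tropp} dealt with this weakness by means of the cumulative coherence
$\mu_1$. In this paper, we ask how far \eqref{eq:mu} can be weakened in the same
way.

Let $\mu_{1,j}(m)$ be the sum of the $m$ largest absolute correlations between
atom $j$ and the other atoms, so that $\mu_1(m)=\max_j\mu_{1,j}(m)$. Our main
result is that OMP$_\Qc$ and OLS$_\Qc$ succeed whenever
\begin{align}
\gamma\triangleq\max_j\Bigl\{\mu_{1,j}(k+b)
 +\Bigl(1-\frac1{k-g}\Bigr)\mu_{1,j}(k-g)\Bigr\}<1. \label{eq:main}
\end{align}
Since $\gamma\le(2k-g+b-1)\mu$, this contains \eqref{eq:mu}. Like $\mu$, the
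number $\gamma$ is read directly from the Gram matrix. We also show that
\eqref{eq:main} is the weakest sufficient condition of its kind. For
$(P_{p,\Qc})$, we obtain the still weaker condition $\mu_1(2k-g+b-1)<1$.

A second type of guarantee involves restricted isometry constants (RICs). Finding
one for OLS$_\Qc$ was left open in \cite[Sec.~IV-A]{HSIG}. We give the exact
thresholds for both greedy procedures, thereby extending the non-informed result
of Kim, Wang and Shim \cite{KWS}.

Sections \ref{sec:not} and \ref{sec:oxx} fix the notations and describe the
algorithms. Section \ref{sec:main} states our results and compares them with
earlier work. Sections \ref{sec:omp} to \ref{sec:ric} contain the proofs, and two
technical lemmas are proved in the appendices.

\section{Notations}\label{sec:not}

The atoms of $\A$ are denoted by $\a_j$, and $\Qs$ is the support of $\xs$. We
have $|\Qs|=k$, $|\Qc\cap\Qs|=g<k$ and $|\Qc\setminus\Qs|=b$, and we set
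\[
\Sc=\Qs\setminus\Qc,\qquad \Uc=\Qs\cup\Qc,\qquad s=|\Sc|=k-g,\qquad
\beta=1-\frac1s,\qquad \nu=1+\beta .
\]
Thus $|\Uc|=k+b$. We assume that $\A$ has more than $k+b$ atoms. A set used as a
subscript selects entries or columns, $\bar\Qc$ is the complement of $\Qc$,
$\cdot^\dag$ is the pseudo-inverse, $\one$ is an all-one vector, and
$x_+=\max(x,0)$. The Euclidean norm is $\|\cdot\|$, and $\|\cdot\|_0^0$ counts
nonzero entries. We also use the norm
\[
\|\w\|_{(s)}=\|\w\|_1+\beta\max_{|\mathcal I|\le s}\|\w_{\mathcal I}\|_1 .
\]
If $\A$ has at most $m$ atoms, $\mu_{1,j}(m)$ is the sum of all the absolute
correlations of atom $j$ with the others. Note that $\mu=\mu_1(1)$, that
$\mu_1(m)$ is nondecreasing, and that $\mu_1(m)/m$ is nonincreasing. The RIC
$\delta_m$ is the smallest $\delta$ such that the Gram matrix of any $m$ atoms has
its spectrum in $[1-\delta,1+\delta]$.

\section{OMP and OLS}\label{sec:oxx}

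We follow the conventions of \cite{HSIG}, where Oxx stands for either algorithm.
Let $\ta_j$ and $\r$ be the projections of $\a_j$ and $\y$ onto the orthogonal
complement of the span of $\A_\Qc$. Let $\tb_j=\ta_j/\|\ta_j\|$, with
$\tb_j=\mathbf 0$ if $\ta_j=\mathbf 0$. Set $\tc_j=\ta_j$ for OMP and
$\tc_j=\tb_j$ for OLS, and let $\tA,\tB,\tC$ be the corresponding matrices. One
iteration of Oxx$_\Qc$ adds to $\Qc$ an index maximizing $|\ip{\tc_j}{\r}|$.
The algorithm \emph{succeeds} if its first $s$ selections lie in $\Sc$. A tie with
a wrong atom counts as a failure. When $\A_\Uc$ has full column rank, success
yields $\xs$.

After a correct selection, the algorithm faces the same problem with $g$ replaced
by $g+1$. All our sufficient conditions get weaker under this replacement, so it is
enough to analyze the first iteration.

For this purpose we use the partial exact recovery condition of Soussen
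\emph{et al.} \cite{SGIH}. If $\A_\Uc$ has full column rank and
\begin{align}
\|\tC_\Sc^\dag\tc_i\|_1<1\qquad\text{for all }i\notin\Uc, \label{eq:erc}
\end{align}
then the first selection lies in $\Sc$. Indeed, $\r$ is a nonzero vector in the
span of $\tC_\Sc$, so that
$|\ip{\tc_i}{\r}|=|\ip{\tC_\Sc^\dag\tc_i}{\tC_\Sc^T\r}|<\|\tC_\Sc^T\r\|_\infty$.

\section{Context and Main Results}\label{sec:main}

\subsection{Coherence-type conditions for Oxx$_\Qc$}

For $\Qc=\emptyset$, Tropp \cite{Tropp} showed that \eqref{eq:erc} follows from
\begin{align}
\mu_1(k)+\mu_1(k-1)<1, \label{eq:tropp}
\end{align}
and hence from $\mu<1/(2k-1)$. The latter bound is tight \cite{CWX}, and
\eqref{eq:mu} is its informed version. Herzet, Dr\'emeau and Soussen \cite{HDS}
later relaxed the coherence bound for vectors with decaying coefficients. The next
result makes no assumption on the coefficients.

\begin{theorem}[Cumulative coherence condition for Oxx$_\Qc$]\label{th:main}
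If \eqref{eq:main} holds, then OMP$_\Qc$ and OLS$_\Qc$ both recover $\xs$ in $k-g$
iterations. Conversely, for all $k,g,b$, there exist $\A$, $\xs$ and $\Qc$ such that
$\gamma=1$ and both algorithms fail at the first iteration.
\end{theorem}

The direct part is proved in Sections \ref{sec:omp} and \ref{sec:ols}, and the
converse in Section \ref{sec:nec}. For $\Qc=\emptyset$, condition \eqref{eq:main}
reads
\begin{align}
\mu_1(k)<\frac k{2k-1}. \label{eq:noninf}
\end{align}
It follows from \eqref{eq:tropp} because $\mu_1(k-1)\ge\frac{k-1}k\mu_1(k)$. For
$k\ge2$ it is strictly weaker: consider a dictionary whose only nonzero correlation
equals $1/2$.

In \eqref{eq:main}, both sums refer to the same atom. This is what makes the
condition optimal in the following sense.

\begin{theorem}[Optimality among linear conditions]\label{th:opt}
Fix $k,g,b$, and let $\omega_1,\omega_2,\dots$ be nonnegative weights, finitely many
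of them nonzero. The condition $\sum_m\omega_m\mu_1(m)<1$ guarantees the success of
OMP$_\Qc$ (respectively, of OLS$_\Qc$) for all $\A,\xs,\Qc$ if and only if
\begin{align}
\sum_m\omega_m\min(m,n)\ge n+s-1\qquad\text{for }n=s,\dots,k+b. \label{eq:weights}
\end{align}
In that case, every dictionary satisfies
$\gamma\le\max_j\sum_m\omega_m\mu_{1,j}(m)\le\sum_m\omega_m\mu_1(m)$.
\end{theorem}

\begin{corollary}[Exact threshold at each order]\label{cor:order}
For every $m\ge1$, OMP$_\Qc$ and OLS$_\Qc$ succeed if
\begin{align}
\mu_1(m)<\min\Bigl\{\frac m{2k-g+b-1},\ \frac{k-g}{2(k-g)-1}\Bigr\}, \label{eq:order}
\end{align}
and both fail on some instance where \eqref{eq:order} is an equality.
\end{corollary}

These two results are proved in Section \ref{sec:nec}. The case $m=1$ of
Corollary~\ref{cor:order} is \cite[Th.~3]{HSIG}. More generally, the largest
correlation of each atom may be replaced in \eqref{eq:mu} by the \emph{average} of
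its $m$ largest correlations if and only if $m\le s+s(g+b)/(2s-1)$.

\subsection{Coherence-type conditions for $(P_{p,\Qc})$}

For $\Qc=\emptyset$, condition \eqref{eq:tropp} also guarantees exact recovery by
$\ell_1$ minimization \cite{Tropp}, and Li and Chen \cite{LC} obtained stable
recovery under $\mu_1(k-1)+\mu_1(2k-1)<1$. For $p=0$, diagonal dominance shows that
$\mu_1(2k-1)<1$ is enough \cite{DE}. The informed version of this last condition
turns out to cover every $p\in[0,1]$.

\begin{theorem}[Cumulative coherence condition for $(P_{p,\Qc})$]\label{th:lp}
Let $p\in[0,1]$. If
\begin{align}
\mu_1(2k-g+b-1)<1, \label{eq:lp}
\end{align}
then $\xs$ is the unique minimizer of $(P_{p,\Qc})$. Conversely, if $\A$ violates
\eqref{eq:lp}, there is a dictionary whose cumulative coherence is at most that of
$\A$ at every order, and for which this conclusion fails for some $\xs$ and $\Qc$.
\end{theorem}

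The proof is in Sections \ref{sec:lp} and \ref{sec:nec}. Each correlation of atom
$j$ beyond the $k+b$ largest is at most $\mu_{1,j}(s)/s$, so
$\mu_1(2k-g+b-1)\le\gamma$. Hence \eqref{eq:main} guarantees the success of all
the decoders covered by \eqref{eq:mu}.

\subsection{Restricted isometry conditions for Oxx$_\Qc$}

Ge and Chen \cite{GC} proved that OMP$_\Qc$ succeeds if
$\delta_{k+b+1}<1/\sqrt{s+1}$. This is sharp when the atoms are allowed to have
different norms. For unit-norm atoms and $\Qc=\emptyset$, Wen, Wang and Zhang
\cite{WWZ} proved the same bound for OLS, and Kim, Wang and Shim \cite{KWS} then
found the optimal one. In the informed setup, \cite[Lemma~1]{HSIG} shows that no
threshold above $1/\sqrt s$ is possible. Define
\[
C_s=\frac1{\sqrt s}\quad(s\ge4),\qquad C_s=\frac4{s+4}\quad(s=2,3),\qquad
C_1=\begin{cases}\sqrt3/2&\text{for OMP$_\Qc$ with $\Qc\neq\emptyset$,}\\
1&\text{otherwise.}\end{cases}
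\]

\begin{theorem}[Exact RIC thresholds]\label{th:ric}
If $\delta_{k+b+1}<C_{k-g}$, then Oxx$_\Qc$ recovers $\xs$ in $k-g$ iterations.
For all $k,g,b$, it fails on some instance with $\delta_{k+b+1}=C_{k-g}$.
\end{theorem}

The proof is in Section \ref{sec:ric}. Apart from $\sqrt3/2$, the constants are
those of \cite{KWS} with $k$ replaced by $k-g$. What is added here is that they
remain valid for an arbitrary $\Qc$.

\subsection{Relationships between the conditions, and limits}

The gain over earlier guarantees is strict.

\begin{example}
Let $s\ge4$ and $\Qc\ne\emptyset$. Form $\A$ from two mutually orthogonal groups
of atoms. The first is a pair with correlation $0.49$. The second has $k+b+1$ atoms
with pairwise inner products $-\mu_0$, where $\mu_0$ is slightly smaller than
$1/(2k-g+b-1)$. Then $\gamma=\max\{0.49\nu,(2k-g+b-1)\mu_0\}<1$. On the other hand,
\eqref{eq:mu} fails, and so does the condition of Theorem~\ref{th:ric}, since
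$\delta_{k+b+1}\ge(k+b)\mu_0>1/2$. Applying \eqref{eq:tropp} to the enlarged support
$\Uc$ does not help either, because $(2k+2b-1)\mu_0>1$.
\end{example}

One may ask whether \eqref{eq:main}, like \eqref{eq:lp}, is optimal among
\emph{all} upper bounds on $\mu_1$, linear or not. Section \ref{sec:nec} shows that
it is when $\Qc=\emptyset$ or $g=k-1$. In the other cases, the extremal dictionaries
of that section suggest the weaker candidate ``$\mu_1(n)<n/(n+s-1)$ for
$n=s,\dots,k+b$''. This candidate is not sufficient.

\begin{example}\label{ex:stair}
Let $\a_1,\a_2,\a_3$ have pairwise inner products $-0.33$, and let $\a_4$ have inner
product $-0.08$ with each of them. Take $\y=\a_1+\a_2$ and $\Qc=\{4\}$, so that $k=2$,
$g=0$ and $b=1$. Then $\mu_1(2)=0.66<2/3$ and $\mu_1(3)=0.74<3/4$. Yet
$\ta_1,\ta_2,\ta_3$ have the same norm, and
$\ip{\ta_1}{\r}=\ip{\ta_2}{\r}=0.6572<0.6728=|\ip{\ta_3}{\r}|$. Both algorithms fail.
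\end{example}

We do not determine the best nonlinear condition when $\Qc\neq\emptyset$ and
$s\ge2$.

\section{Sufficiency of \eqref{eq:main} for OMP$_\Qc$}\label{sec:omp}

Call a symmetric matrix $\G$ \emph{$s$-dominant} if, for each $l$, the off-diagonal
part of row $l$ has $\|\cdot\|_{(s)}$-norm less than $G_{ll}$. Such a matrix is
strictly diagonally dominant with a positive diagonal, hence positive definite.
Under \eqref{eq:main}, the Gram matrix of any $k+b+1$ atoms is $s$-dominant. The
result for OMP$_\Qc$ rests on the following inequality.

\begin{proposition}\label{prop:key}
Let $\W$ be a symmetric matrix indexed by $\Uc\cup\{0\}$, with nonnegative entries
and zero diagonal, whose rows have $\|\cdot\|_{(s)}$-norm less than $1$. Let $\v\ge0$
satisfy $v_0=1$ and $v_l\le(\W\v)_l$ for all $l\in\Uc$. Then any $s$ entries of
$\v_\Uc$ have a sum less than $1$.
\end{proposition}

To deduce \eqref{eq:erc}, fix $i\notin\Uc$ and relabel it $0$. Let $W_{ll'}$ be
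$|\ip{\a_l}{\a_{l'}}|$ for $l\ne l'$, and let $\z=\A_\Uc^\dag\a_i$. The normal equations
$\A_\Uc^T\A_\Uc\z=\A_\Uc^T\a_i$ show that $v_0=1$ and $v_l=|z_l|$ satisfy the
hypotheses. Moreover, $\a_i=\A_\Uc\z+\w$ with $\w$ orthogonal to the span of $\A_\Uc$.
Projecting gives $\ta_i=\tA_\Sc\z_\Sc+\w$, hence $\tA_\Sc^\dag\ta_i=\z_\Sc$. Therefore
\begin{align}
\|\tA_\Sc^\dag\ta_i\|_1<1, \label{eq:ercomp}
\end{align}
which proves the direct part of Theorem~\ref{th:main} for OMP$_\Qc$.

For fixed $\v$, the hypotheses of Proposition~\ref{prop:key} are a system of linear
inequalities in $\W$. The next lemma, proved in Appendix~\ref{app:cert}, provides
multipliers showing that this system has no solution when the $s$ largest entries
sum to one.

\begin{lemma}\label{lem:cert}
Let $s\ge2$, $v_0=1$ and $0\le v_l<1$ for $l\in\Uc$. Assume that the $s$ largest
entries of $\v_\Uc$ sum to $1$. Then there exist $\eta_l\ge0$, $\lambda_l\ge0$ and real
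numbers $\pi_{ll'}$ ($l\ne l'$), indexed by $\Uc\cup\{0\}$, such that $\eta_0=0$,
$\lambda_0>0$ and
\begin{itemize}
\item[(i)] $\sum_l\eta_lv_l\ge\sum_l\lambda_l$;
\item[(ii)] $\pi_{ll'}+\pi_{l'l}\ge\eta_lv_{l'}+\eta_{l'}v_l$ for all $l\ne l'$;
\item[(iii)] for each $l$, $\ \max_{l'\ne l}\pi_{ll'}\le\nu\lambda_l$ and
$\sum_{l'\ne l}(\pi_{ll'}-\lambda_l)_+\le(s-1)\lambda_l$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}[Proof of Proposition \ref{prop:key}]
The row sums of $\W$ are less than $1$, so the maximum of $\v$ cannot be attained in
$\Uc$. Hence $v_l<1$ on $\Uc$, which settles the case $s=1$.

Let $s\ge2$, and suppose that the $s$ largest entries of $\v_\Uc$ have sum
$\sigma\ge1$. Dividing $\v_\Uc$ by $\sigma$ preserves the hypotheses, so we may assume
$\sigma=1$ and apply Lemma~\ref{lem:cert}. By (iii), for each $l$ we can write
$\pi_{ll'}\le\lambda_l(1+\beta\theta_{l'})$ with $0\le\theta_{l'}\le1$ and
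$\sum_{l'}\theta_{l'}\le s$. Therefore $\sum_{l'\ne l}W_{ll'}\pi_{ll'}$ is at most
$\lambda_l$ times the $\|\cdot\|_{(s)}$-norm of row $l$. Using the symmetry of $\W$
with (ii), and then $\lambda_0>0$, we obtain
\[
\sum_l\eta_lv_l\le\sum_l\sum_{l'\ne l}W_{ll'}\eta_lv_{l'}
\le\sum_l\sum_{l'\ne l}W_{ll'}\pi_{ll'}<\sum_l\lambda_l .
\]
This contradicts (i).
\end{IEEEproof}

\section{Sufficiency of \eqref{eq:main} for OLS$_\Qc$}\label{sec:ols}

The analysis of OLS$_\Qc$ in \cite{HSIG} follows the coherence while the atoms of
$\Qc$ are projected out one at a time. We follow $s$-dominance instead. The next
lemma extends a classical property of diagonally dominant matrices and is proved in
Appendix~\ref{app:schur}.

\begin{lemma}\label{lem:schur}
Every Schur complement of an $s$-dominant matrix is $s$-dominant.
\end{lemma}

Together with \eqref{eq:ercomp}, it yields \eqref{eq:erc} for OLS$_\Qc$, and so
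completes the direct part of Theorem~\ref{th:main}.

\begin{proposition}
If \eqref{eq:main} holds, then $\|\tB_\Sc^\dag\tb_i\|_1<1$ for all $i\notin\Uc$.
\end{proposition}

\begin{IEEEproof}
Let $\H$ be the Gram matrix of the $\ta_l$, $l\in\Sc\cup\{i\}$. It is a Schur
complement of the Gram matrix of $\A_{\Uc\cup\{i\}}$, so it is $s$-dominant. Each of
its rows has exactly $s$ off-diagonal entries. Hence
\begin{align}
\nu D_l<H_{ll},\qquad\text{where }D_l=\sum_{l'\ne l}|H_{ll'}|. \label{eq:dom}
\end{align}
Let $v_j$, $j\in\Sc$, be the moduli of the entries of $\tA_\Sc^\dag\ta_i$. Their sum
$\sigma$ is less than $1$ by \eqref{eq:ercomp}. We must show that
$\sum_jv_j\sqrt{H_{jj}}<\sqrt{H_{ii}}$. For $s=1$, we have $v_j=|H_{ij}|/H_{jj}$, and the
claim holds because $\H$ is positive definite.

Let $s\ge2$. The normal equations give
$H_{jj}v_j\le|H_{ji}|+\sum_{j'\in\Sc\setminus\{j\}}|H_{jj'}|v_{j'}$, that is,
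\[
(H_{jj}-D_j)v_j+\sum_{j'\in\Sc\setminus\{j\}}|H_{jj'}|(v_j-v_{j'})\le|H_{ji}|(1-v_j).
\]
Divide by $1-v_j$ and sum over $j\in\Sc$. The double sum is nonnegative, because $\H$
is symmetric and $v\mapsto1/(1-v)$ is increasing. Thus
$\sum_j(H_{jj}-D_j)v_j/(1-v_j)\le D_i$, and \eqref{eq:dom} gives
\[
\beta\sum_jH_{jj}\frac{v_j}{1-v_j}<H_{ii}.
\]
Moreover, $\sum_jv_j(1-v_j)\le\sigma-\sigma^2/s\le\beta$, since $\sigma<1\le s/2$. By the
Cauchy--Schwarz inequality,
\[
\Bigl(\sum_jv_j\sqrt{H_{jj}}\Bigr)^2
\le\Bigl(\sum_jH_{jj}\frac{v_j}{1-v_j}\Bigr)\Bigl(\sum_jv_j(1-v_j)\Bigr)<H_{ii}.
\]
\end{IEEEproof}

\section{Sufficiency of \eqref{eq:lp} for $(P_{p,\Qc})$}\label{sec:lp}

As in \cite{DE,GN}, we compare the $\ell_1$ and $\ell_\infty$ norms of null vectors.

\begin{IEEEproof}[Proof of Theorem \ref{th:lp}, direct part]
Let $N=2k-g+b$, and let $\v\ne\mathbf 0$ satisfy $\A\v=\mathbf 0$. Scale it so that
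$\|\v\|_\infty=|v_j|=1$. Then $1\le\sum_{l\ne j}|\ip{\a_j}{\a_l}||v_l|$. If we had
$\|\v\|_1\le N$, the weights $|v_l|\le1$, $l\ne j$, would sum to at most $N-1$, and the
right-hand side would be at most $\mu_1(N-1)<1$. Hence $\|\v\|_1>N$, and
\[
\|\v_{\bar\Uc}\|_p^p\ge\|\v_{\bar\Uc}\|_1>N-(k+b)=s\ge\|\v_\Sc\|_p^p .
\]
By homogeneity, $\|\v_{\bar\Uc}\|_p^p>\|\v_\Sc\|_p^p$ for every nonzero null vector.
Since $\|\cdot\|_p^p$ is subadditive, any such vector satisfies
\[
\|(\xs+\v)_{\bar\Qc}\|_p^p\ge\|\xs_\Sc\|_p^p-\|\v_\Sc\|_p^p+\|\v_{\bar\Uc}\|_p^p
>\|\xs_{\bar\Qc}\|_p^p .
\]
\end{IEEEproof}

\section{Worst-Case Necessity}\label{sec:nec}

The dictionaries below are parts of the equiangular simplices used in
\cite{CWX,HSIG}, completed with orthogonal atoms.

\subsection{The case of Oxx$_\Qc$}

Fix $n\in\{s,\dots,k+b\}$, and let $\tau=1/(n+s-1)$. Choose $\Qc'\subset\Qc$ with
$|\Qc'|=n-s$. We define a dictionary $\A^{(n)}$ indexed by $\Uc\cup\{i\}$. The $n+1$
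atoms of $\Sc\cup\Qc'\cup\{i\}$ have pairwise inner products $-\tau$, and all other
pairs are orthogonal. The Gram matrix is positive semidefinite because $n\tau\le1$,
so $\A^{(n)}$ exists. It satisfies
\begin{align}
\mu_1(m)=\frac{\min(m,n)}{n+s-1},\qquad\gamma=1. \label{eq:profile}
\end{align}
We have $1+\tau=(n+s)\tau$. The Gram matrix of the $\ta_l$, $l\in\Sc\cup\{i\}$, is
therefore
\[
(1+\tau)\I-\Bigl(\tau+\frac{(n-s)\tau^2}{1+\tau-(n-s)\tau}\Bigr)\one\one^T
=(1+\tau)\Bigl(\I-\frac1{2s}\one\one^T\Bigr).
\]
Take $\y=\sum_{j\in\Qs}\a_j$, so that $\r=\sum_{j\in\Sc}\ta_j$. The $s+1$ projected atoms
have the same norm, and each has absolute correlation $(1+\tau)/2$ with $\r$. Both
algorithms fail, which proves the converse part of Theorem~\ref{th:main}.

When $\Qc=\emptyset$ or $s=1$, condition \eqref{eq:main} reads
$\mu_1(n)<n/(n+s-1)$ with $n=k+b$. If a dictionary violates it, its cumulative
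coherence is at least \eqref{eq:profile} at every order, by the monotonicity of
$\mu_1(m)$ and $\mu_1(m)/m$. In these two cases, no upper bound on $\mu_1$ can
therefore give a better guarantee.

\begin{IEEEproof}[Proof of Theorem \ref{th:opt}]
Let $\Omega(n)$ be the left-hand side of \eqref{eq:weights}. A sufficient condition must
exclude every $\A^{(n)}$, so \eqref{eq:profile} forces \eqref{eq:weights}.

Conversely, assume \eqref{eq:weights} and let $\Lambda(n)=\min(n,k+b)+\beta\min(n,s)$.
Then $\Omega(n)\ge\Lambda(n)$ for $s\le n\le k+b$. This extends to $n>k+b$ because
$\Omega$ is nondecreasing, and to $n<s$ because $\Omega(n)/n$ is nonincreasing. Let
$w_1\ge w_2\ge\cdots$ be the absolute correlations of atom $j$, padded with zeros.
Then $\mu_{1,j}(m)=\sum_n(w_n-w_{n+1})\min(m,n)$, so
\[
\mu_{1,j}(k+b)+\beta\mu_{1,j}(s)=\sum_n(w_n-w_{n+1})\Lambda(n)
\le\sum_n(w_n-w_{n+1})\Omega(n)=\sum_m\omega_m\mu_{1,j}(m).
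\]
This is the stated bound on $\gamma$, and Theorem~\ref{th:main} applies.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor:order}]
Let $\omega_m$ be the inverse of the right-hand side of \eqref{eq:order}, and set the
other weights to zero. For $s\le n\le k+b$, we have $\omega_mm\ge2k-g+b-1\ge n+s-1$ and
$\omega_mn\ge\nu n\ge n+s-1$. Hence \eqref{eq:weights} holds. By \eqref{eq:profile}, one
of $\A^{(k+b)}$ and $\A^{(s)}$ has $\mu_1(m)\le1/\omega_m$. Equality must hold, since the
algorithms fail on it.
\end{IEEEproof}

\subsection{The case of $(P_{p,\Qc})$}

Let $N=2k-g+b$. As in \cite[Sec.~VIII]{HSIG}, take $N$ atoms with pairwise inner
products $-1/(N-1)$. They sum to zero. If $\xs$ is the indicator vector of $\Qs$, then
$\xs-\one$ is also feasible. Outside $\Qc$, both vectors have exactly $s$ nonzero
entries, all of modulus $1$. So $\xs$ is not the unique minimizer.

The cumulative coherence of this dictionary is $\min\{m/(N-1),1\}$. By the same
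monotonicity properties, it lies below that of any dictionary with $\mu_1(N-1)\ge1$.
This proves the converse part of Theorem~\ref{th:lp}.

\section{Exact Restricted Isometry Thresholds}\label{sec:ric}

We now prove Theorem~\ref{th:ric}. Let $\delta=\delta_{k+b+1}<C_s$ and $i\notin\Uc$.
Let $\G$ be the Gram matrix of $\A_{\Uc\cup\{i\}}$, and let $\H$ be as in
Section~\ref{sec:ols}. Since $\H^{-1}$ is a principal submatrix of $\G^{-1}$, the
spectrum of $\H$ lies in $[1-\delta,1+\delta]$. Also, $H_{ll}\le1$. Suppose that atom
$i$ can be selected at the first iteration. We derive a contradiction.

\subsection{Sufficiency for $s\ge2$}

Scale $\y$ so that $\|\xs_\Sc\|=1$, and let $X=\|\r\|^2$, $Y=\|\ta_i\|^2\le1$ and
$Z=\ip{\ta_i}{\r}$. The Gram matrix of $(\r,\ta_i)$ is a compression of $\H$, so its
eigenvalues $\xi_1,\xi_2$ lie in $[1-\delta,1+\delta]$. As in \cite{WWZ}, we start from
\[
X=\sum_{j\in\Sc}x_j^\star\ip{\ta_j}{\r}\le\sqrt s\max_{j\in\Sc}|\ip{\tc_j}{\r}|
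\le\sqrt s\,|\ip{\tc_i}{\r}|\le\sqrt s\,\frac{|Z|}{\sqrt Y}.
\]
Thus $X^2\le sZ^2/Y$. Now $XY\le(\xi_1+\xi_2)^2/4$ gives Wielandt's inequality
$Z^2/(XY)=1-\xi_1\xi_2/(XY)\le\delta^2$. It follows that $X\le s\delta^2<1$, because
$C_s\le1/\sqrt s$.

The lower bound on the eigenvalues gives
$Z^2\le(X-1+\delta)(Y-1+\delta)$, and $Y\le1$ gives $Y-1+\delta\le\delta Y$. Hence
\[
X^2\le s\delta(X-1+\delta)<sC_s(X-1+C_s).
\]
For $s\ge4$, this reads $(1-X)(\sqrt s-1-X)<0$, which is impossible as $X<1$. For
$s=2,3$, it reads $(X-\frac{2s}{s+4})^2<0$, which is impossible too.

\subsection{Sufficiency for $s=1$}

Let $\Sc=\{j\}$. Since $\delta<1$, we have $|\ip{\tb_i}{\tb_j}|<1$. This settles OLS$_\Qc$,
and also OMP$_\Qc$ when $\Qc=\emptyset$.

In the remaining case, choose the sign of $\a_i$ so that $H_{ij}\ge0$. The selection
of $i$ then means that $\mathbf e_j^T\H(\mathbf e_j-\mathbf e_i)\le0$, where
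$\mathbf e_i,\mathbf e_j$ are the coordinate vectors. Let $\mathbf K$ be the Gram matrix of
$(\a_j,\a_i)$, let $\kappa=\ip{\a_i}{\a_j}$, and let $\theta=(1-\delta^2)/(1-\kappa^2)$. The
bound on the spectrum of $\G$ gives $\G^{-1}\preceq(2\I-\G)/(1-\delta^2)$. Taking
principal submatrices, $\H^{-1}\preceq(2\I-\mathbf K)/(1-\delta^2)=\mathbf K^{-1}/\theta$.
Hence $\theta\mathbf K\preceq\H\preceq\mathbf K$.

For the inner product defined by $\mathbf K$, the vector $\mathbf e_j$ has unit norm, and
its angle with $\mathbf e_j-\mathbf e_i$ has cosine $z=\sqrt{(1-\kappa)/2}$. For the same
inner product, the bilinear form $\H-\frac{1+\theta}2\mathbf K$ has norm at most
$\frac{1-\theta}2$. The selection of $i$ thus requires $(1+\theta)z\le1-\theta$, that is,
$\theta\le(1-z)/(1+z)$. Since $1-\kappa^2=4z^2(1-z^2)$, we get
$1-\delta^2\le4z^2(1-z)^2\le1/4$. This contradicts $\delta<\sqrt3/2$.

\subsection{Tightness}

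Take $\y=\sum_{j\in\Qs}\a_j$ and a dictionary indexed by $\Uc\cup\{i\}$ in which all
unspecified pairs of atoms are orthogonal. The first two cases are non-informed
examples (see \cite{MS,WWZ,KWS}) completed with orthogonal atoms.
\begin{itemize}
\item For $s\ge4$, and for $s=1$ with $C_1=1$, let $\ip{\a_i}{\a_j}=1/s$ for $j\in\Sc$.
The nonzero eigenvalues of $\G-\I$ are $\pm1/\sqrt s$. All atoms of $\Sc\cup\{i\}$ have
correlation $1$ with $\r$.
\item For $s=2,3$, let $\ip{\a_i}{\a_j}=\frac2{s+4}$ and $\ip{\a_j}{\a_{j'}}=-\epsilon$ for
distinct $j,j'\in\Sc$, where $\epsilon=\frac{4-s}{(s+4)(s-1)}$. The nonzero eigenvalues of
$\G-\I$ are $-\frac4{s+4}$, $\frac s{s+4}$ and $\epsilon$. All atoms of $\Sc\cup\{i\}$ have
correlation $\frac{2s}{s+4}$ with $\r$.
\item For OMP$_\Qc$ with $\Sc=\{j\}$ and some $q\in\Qc$, let $\ip{\a_j}{\a_q}=1/\sqrt2$ and
$\ip{\a_i}{\a_j}=1/2$. The nonzero eigenvalues of $\G-\I$ are $\pm\sqrt3/2$, and
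$\ip{\ta_j}{\r}=\ip{\ta_i}{\r}=1/2$.
\end{itemize}
In each case, $\delta_{k+b+1}=C_s$ and the first iteration ends in a tie with a wrong
atom.

\section{Conclusions}

The coherence bound of \cite{HSIG} is the order-one member of a family of exact
thresholds on the cumulative coherence. For OMP$_\Qc$ and OLS$_\Qc$, the whole family
follows from the single condition \eqref{eq:main}, which is optimal among linear
conditions with nonnegative weights. For $(P_{p,\Qc})$, condition \eqref{eq:lp} is
optimal among all upper bounds on $\mu_1$. The restricted isometry thresholds of the
two greedy procedures are also determined for all $k,g,b$. The best nonlinear condition
on $\mu_1$ for these procedures remains open when $\Qc\ne\emptyset$ and $k-g\ge2$.

\appendices

\section{Proof of Lemma \ref{lem:cert}}\label{app:cert}

\emph{Construction.} Let $\Jc$ index $s$ largest entries of $\v_\Uc$, and let
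$\Rc=\Uc\setminus\Jc$. Below, $j,j'$ belong to $\Jc$ and $q,q'$ to $\Rc$. Set
\[
c=\min_jv_j\le\frac1s,\qquad e_j=v_j-c,\qquad\bar e=\frac1s\sum_je_j=\frac1s-c .
\]
Since $v_q\le c$, the intermediate value theorem provides $t\in[c/\nu,c]$ such that
\[
\Delta\triangleq\sum_q(v_q-t)_+=s(\nu t-c).
\]
Define
\[
u=c-t,\quad d_q=(v_q-t)_+\in[0,u],\quad\Bc=\{q:d_q>0\},\quad
\alpha=\frac\Delta{s-1},\quad\rho=\frac{\beta\alpha}{1-c},\quad
Y_j=\frac{1-t+\alpha}{1-v_j}.
\]
Then
\begin{align}
\beta\alpha=\Delta/s=\nu t-c=\beta t-u=\beta c-\nu u. \label{eq:ids}
\end{align}
In particular, $0\le\alpha\le t\le c\le1-c$, $\rho\le\beta$ and $Y_j\ge1$. The multipliers are
\[
\begin{array}{c|c|c|c|c|c}
l&\eta_l&\lambda_l&\pi_{l0}&\pi_{lj'}&\pi_{lq'}\\\hline
0&0&1-t&&\nu\lambda_0&\lambda_0\\
j&\nu Y_j&Y_jv_j+\alpha&\nu\lambda_j&\eta_jv_j-\rho(e_j-e_{j'})
 &\eta_jt+e_j+(\eta_j-\frac1s)d_{q'}\\
q\in\Bc&1&t&t&c+d_q/s&v_{q'}\\
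q\notin\Bc&0&0&0&0&0
\end{array}
\]

\emph{Property (i).} The function $v\mapsto v/(1-v)$ is convex and $\sum_jv_j=1$, so
$\sum_jv_j/(1-v_j)\ge1/\beta$. Using $\Delta-s\alpha=-\alpha$, we get
\[
\sum_l(\eta_lv_l-\lambda_l)=\sum_j(\beta Y_jv_j-\alpha)+\Delta-(1-t)
=(1-t+\alpha)\Bigl(\beta\sum_j\frac{v_j}{1-v_j}-1\Bigr)\ge0 .
\]

\emph{Property (ii).} For the pair $\{0,j\}$, equality holds because
$\lambda_0+\lambda_j=Y_j$. For $\{0,q\}$, the left-hand side is $1$ if $q\in\Bc$, and is
positive otherwise. For $\{q,q'\}$, equality is immediate. For $\{j,j'\}$, the left-hand
side is $\eta_jv_j+\eta_{j'}v_{j'}$, and the inequality holds because $\eta_j$ increases
with $v_j$. For $\{j,q\}$, the left-hand side is $\eta_jv_q+v_j$ if $q\in\Bc$, and is
$\eta_jt+e_j\ge\eta_jv_q$ otherwise.

\emph{Property (iii) for $l\notin\Jc$.} For $l=0$, the sum equals
$s\beta\lambda_0=(s-1)\lambda_0$. For $q\notin\Bc$, there is nothing to prove. For
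$q\in\Bc$, every $\pi_{ql'}$ is at most $c+\Delta/s=\nu t$. By \eqref{eq:ids}, the sum equals
\[
s(u+d_q/s)+(\Delta-d_q)=su+\Delta=(s-1)t.
\]

\emph{Property (iii) for $l=j$.} Write $v,e,Y,\eta,\lambda$ for
$v_j,e_j,Y_j,\eta_j,\lambda_j$. Note that $\eta v=\nu(\lambda-\alpha)$,
$\eta-1\ge\beta\ge\rho$ and $e_{j'}\le1-c$. Hence, for all $q$ and $j'\ne j$,
\begin{align}
\pi_{jq}\le\eta c+e-\frac us\le\eta v-\rho e\le\pi_{jj'}\le\eta v+\beta\alpha\le\nu\lambda .
\label{eq:chain}
\end{align}
This gives the first half of (iii). The index $0$ contributes $\beta\lambda$ to the sum,
so it remains to show that
\begin{align}
\sum_{j'\ne j}(\pi_{jj'}-\lambda)_++\sum_q(\pi_{jq}-\lambda)_+\le(s-1)\beta\lambda .
\label{eq:goal}
\end{align}
The difference $\pi_{jq}-\lambda$ is an increasing affine function of $d_q\in[0,u]$. By
\eqref{eq:ids}, its values at $0$ and at $u$ are
\[
P=(\beta Y-1)\alpha-(Y-1)e,\qquad
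P'=P+\Bigl(\nu Y-\frac1s\Bigr)u=\eta c+e-\frac us-\lambda .
\]
Again by \eqref{eq:ids},
\begin{gather*}
(1-v)(Y-1)=\alpha+u+e,\qquad(1-v)(\beta Y-1)=e-\bar e-u,\\
(1-v)\bigl(\nu(Y-1)-1/s\bigr)=\alpha+2e-\bar e .
\end{gather*}
Substituting, we find
\[
(1-v)P=-\alpha(\bar e+u)-e(u+e),\qquad(1-v)(P'-\nu u)=e(u-e)-(\alpha+u)\bar e .
\]
Thus $P\le0$. Moreover, $1-v=1-c-e$, and $u\le1-c$ gives
$\frac{u-e}{1-c-e}\le\frac u{1-c}$. Therefore
\begin{align}
P'\le\nu u+\frac{u(e-\bar e)}{1-c}. \label{eq:Pprime}
\end{align}

If $P'\le0$, the second sum in \eqref{eq:goal} vanishes, and each of the $s-1$ terms of
the first is at most $\beta\lambda$. So \eqref{eq:goal} holds.

If $P'>0$, then $u>0$, and $P\le0$ gives $(\pi_{jq}-\lambda)_+\le P'd_q/u$. By
\eqref{eq:Pprime},
\[
\sum_q(\pi_{jq}-\lambda)_+\le\nu\Delta+\frac{\Delta(e-\bar e)}{1-c}.
\]
In this case, \eqref{eq:chain} shows that $\pi_{jj'}\ge\lambda+P'>\lambda$. Hence
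\[
\sum_{j'\ne j}(\pi_{jj'}-\lambda)_+=(s-1)(\beta\lambda-\nu\alpha)-\rho s(e-\bar e)
=(s-1)\beta\lambda-\nu\Delta-\frac{\Delta(e-\bar e)}{1-c}.
\]
Adding the last two displays gives \eqref{eq:goal}.\hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:schur}}\label{app:schur}

Schur complements can be formed one index at a time, so it is enough to eliminate a
single index $q$ from an $s$-dominant matrix $\G$. Let $\G'$ be the result. Fix $l\ne q$,
and let $w=|G_{lq}|$. Let $\mathbf h_l$ and $\mathbf h_q$ be rows $l$ and $q$ of $\G$, with
the entries in positions $l$ and $q$ deleted.

Deleting an entry of modulus $w$ lowers $\|\cdot\|_{(s)}$ by at least $w$. Hence
$\|\mathbf h_l\|_{(s)}<G_{ll}-w$ and $\|\mathbf h_q\|_{(s)}<G_{qq}-w$. The off-diagonal part
of row $l$ of $\G'$ is $\mathbf h_l-(G_{lq}/G_{qq})\mathbf h_q$. Its norm is less than
\[
G_{ll}-w+\frac w{G_{qq}}(G_{qq}-w)=G_{ll}-\frac{w^2}{G_{qq}}=G'_{ll}.
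\]
\hfill$\blacksquare$

\end{document}
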